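# Sketching Coverage Functions from Value Queries is Hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every coverage function on $m$ sets is within a factor $1+\varepsilon$ of one whose universe has size $\mathrm{poly}(m,1/\varepsilon)$. Such a *sketch* is easy to compute from the set system. Chakrabarty and Huang asked whether it can also be computed from a value oracle.

We show that it cannot. Unless $\mathsf{NP}=\mathsf{RP}$, no polynomial time algorithm with an exact value oracle approximates coverage functions everywhere within any constant factor, or even within $m^{1/(\log\log m)^c}$ for an absolute constant $c$. This holds for every representation of the output. Without any complexity assumption, a factor $1+\varepsilon$ needs $m^{\Omega(\log(1/\varepsilon))}$ queries. In contrast, polynomial time suffices when all elements of the universe lie in equally many sets. We also disprove, for every fixed degree threshold $k\ge1$, a conjecture of Chakrabarty and Huang on zeros of multilinear polynomials.

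## 1 Introduction

Let $A_1,\dots,A_m$ be subsets of a universe $U$ with non-negative weights. Their *coverage function* maps $T\subseteq[m]$ to the weight $f(T)$ of $\bigcup_{i\in T}A_i$. These functions are a standard model for valuations in auctions and for objectives in facility location and machine learning. The universe may be huge or unobservable, so algorithms often see $f$ only through a *value oracle*.

Two results suggest that an oracle should be nearly as useful as the set system. Chakrabarty and Huang [CH12] recover $f$ exactly with $O(m|U|)$ queries, which is efficient when $f$ is *succinct*, that is, when $|U|\le\mathrm{poly}(m)$. Badanidiyuru et al. [BDF+12] show that every coverage function is within a factor $1+\varepsilon$ of a succinct one. However, the first result needs exact succinctness, and the second needs samples from $U$. The question between them was left open in [CH12]:

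> *Can a good approximation of an arbitrary coverage function be found efficiently from its value oracle?*

Call $g$ an *$\alpha$-sketch* of $f$ if $f(T)/\alpha\le g(T)\le f(T)$ for every $T$. Goemans et al. [GHIM09] find an $O(\sqrt m\log m)$-sketch of any monotone submodular function in polynomial time. To our knowledge, nothing previously excluded $\alpha=1+\varepsilon$ for coverage functions.

Our main result (Theorem 3.1) is that, unless $\mathsf{NP}=\mathsf{RP}$, polynomial time algorithms cannot achieve even
$$\alpha=m^{1/(\log\log m)^c}.$$
The output need not be a coverage function, and evaluating it may take unlimited time. The oracle is exact, and belongs to a true coverage function with integer values of polynomial length. The obstacle is that a correct algorithm must ask a query which is NP-hard to find.

Our second result (Theorem 4.1) is unconditional. A $(1+\varepsilon)$-sketch needs $m^{\Omega(\log(1/\varepsilon))}$ queries, whatever the running time. So the sketch of [BDF+12] cannot be obtained with $\mathrm{poly}(m,1/\varepsilon)$ queries.

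Both proofs must deal with exactness. The algorithm of [CH12] shows that tiny differences between oracle values can expose a whole set system. We construct a small random coverage function, the *mask*, which hides such differences from all algorithms with few queries. The mask has elements lying in every possible number of sets. Some such variation is necessary: if all elements lie in the same number of sets, the answer to the question is yes (Theorem 2.2).

Section 5 turns to the conjecture of [CH12] on zeros of multilinear polynomials, and gives a counterexample.

We do not determine the best polynomial time factor between our bound and $\tilde O(\sqrt m)$. We also leave open whether, for *fixed* $\varepsilon$, polynomially many queries suffice when computation is unlimited.

**Related Work.** Lower bounds for sketching submodular functions [GHIM09, BH11] use matroid rank functions and do not apply to coverage functions. The space needed for a coverage sketch of fixed accuracy is $\tilde\Theta(m^2)$ bits [CGK+26]. Feldman and Kothari [FK14] learn coverage functions on most sets under the uniform distribution. Their guarantee allows the exceptional sets on which our lower bounds rest.

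The closest negative results weaken the oracle or restrict the output. Maximizing a coverage function is hard from random samples [BRS17], and from an oracle with adversarial errors [BEM17]. Deciding whether given values extend to a coverage function is NP-hard [BK19]. Chen, Khanna and Nagda [CKN21] observe that cut values of a hypergraph do not determine a sparsifier made of its own edges, and note that this says nothing about other sketches.

Our proofs borrow three tools:

- the polynomial form [ABFR94] of Valiant–Vazirani isolation [VV86];
- the moment matching behind lower bounds for approximate inclusion–exclusion [LN90], with square nodes as in Špalek's dual polynomial for OR [Špa08];
- the list argument of Dinur and Safra [DS04] for PCPs, which Hirahara [Hir22] also uses for hardness of learning.

### 1.1 The $W$-transform and the Oracle Model

As in [CH12], a set function with $f(\emptyset)=0$ has unique *$W$-coefficients* $w(S)$, indexed by non-empty $S\subseteq[m]$:
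$$f(T)=\sum_{S:\,S\cap T\ne\emptyset}w(S),\qquad w(S)=\sum_{T:\,S\cup T=[m]}(-1)^{|S\cap T|+1}f(T).\tag{1}$$
It is a coverage function exactly when $w\ge0$. The second sum has $2^{|S|}$ terms. For any random set $X\subseteq[m]$, the function $T\mapsto\Pr[X\cap T\neq\emptyset]$ is a coverage function.

An *$\alpha$-sketching algorithm* is a randomized algorithm with adaptive access to a value oracle. It outputs a string which determines a function $g$, and $g$ must be an $\alpha$-sketch with probability at least $2/3$.

For the lower bounds we require success only on *valid* oracles: coverage functions with integer values below $2^{m^2}$. By adding a clock, we assume that the algorithm obeys its query and time bounds on every oracle. Logarithms are to base 2, and in the lower bounds $m$ is sufficiently large.

## 2 Sketching Regular Coverage Functions

Call $f$ *regular* if all sets with $w(S)>0$ have the same size $r$. The algorithm need not know $r$, and the support of $w$ may be exponentially large. We show that the oracle lets us sample from the universe.

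For $i\in B\subseteq[m]$, two queries give
$$F_i(B):=\sum_{S:\,i\in S\subseteq B}w(S)=f(\bar B\cup\{i\})-f(\bar B).$$
The following procedure deletes one index at a time, in the manner of reverse iterative sampling [DW18].

> **Procedure Sample**$(i)$, for $f(\{i\})>0$.
> 1. Set $B=[m]$.
> 2. While some $j\in B\setminus\{i\}$ has $F_i(B\setminus\{j\})>0$, choose such a $j$ with probability proportional to $F_i(B\setminus\{j\})$, and delete it from $B$.
> 3. Return $B$.

**Claim 2.1.** *If $f$ is regular, Sample$(i)$ makes $O(m^2)$ queries and returns each $S\ni i$ with probability $w(S)/f(\{i\})$.*

*Proof.* A set counted by $F_i(B)$ survives exactly $|B|-r$ of the possible deletions. Hence
$$\sum_{j\in B\setminus\{i\}}F_i(B\setminus\{j\})=(|B|-r)F_i(B),$$
and the procedure stops exactly when $|B|=r$. The probability of any one deletion order leading to $S$ telescopes to $w(S)/\big(f(\{i\})(m-r)!\big)$. There are $(m-r)!$ such orders. ∎

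**Theorem 2.2.** *For $0<\varepsilon\le1$, a $(1+\varepsilon)$-sketch of a regular coverage function can be found in polynomial time with $O(m^4/\varepsilon^2)$ queries. The sketch is a coverage function with $O(m^2/\varepsilon^2)$ elements.*

*Proof.* We use importance sampling, as in [BDF+12]. Let $I=\{i:f(\{i\})>0\}$, and assume it is non-empty. Run Sample$(i)$ for a uniform $i\in I$. The output is $S$ with probability $w(S)\theta(S)$, where
$$\theta(S)=\frac1{|I|}\sum_{i\in S}\frac1{f(\{i\})}.$$
The variable $\mathbf 1[S\cap T\ne\emptyset]/\theta(S)$ has mean $f(T)$. It is at most $mf(T)$, because any $i\in S\cap T$ has $f(\{i\})\le f(T)$.

Average $\lceil81m^2/\varepsilon^2\rceil$ independent copies. By the Chernoff bound, the relative error at a given $T$ exceeds $\varepsilon/3$ with probability at most $2e^{-3m}$. Take a union bound over $T$, and divide the average by $1+\varepsilon/3$. ∎

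## 3 Sketching General Coverage Functions is Hard

**Theorem 3.1.** *There is a constant $c$ such that, unless $\mathsf{NP}=\mathsf{RP}$, there is no polynomial time $m^{1/(\log\log m)^c}$-sketching algorithm for coverage functions. In particular, no constant factor is achievable.*

We first outline the proof. From a formula we build two coverage functions $f_0$ and $f_1$. If the formula is satisfiable, they differ by a large factor on a set which encodes a solution. On every set which does not certify satisfiability, they are extremely close.

This is not yet enough, since an exact oracle would show the small differences. We therefore add the mask. Afterwards, an algorithm can separate the two functions only by querying a set where their difference is noticeable. A sketching algorithm has to separate them, so it queries a certificate. The reduction simulates the masked oracle and watches for that query. It never evaluates the sketch.

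### 3.1 Masking an Exact Oracle

Fix $\eta$ such that $1/\eta$ is an integer between $m^3$ and $2^m$, and put $\Lambda=(2m)^m/\eta$. Let $\xi=(\xi_S)_{S\ne\emptyset}$ be independent standard Gaussians. For $T\subseteq[m]$, define a vector $v_T$ by
$$v_T(S)=m^{-|S|}\,\mathbf 1[S\cap T\neq\emptyset].$$
For a coverage function $f$ with values in $[0,1]$, the *masked function* is
$$\tilde f(T)=\Big\lfloor(2m)^m\Big(\frac{f(T)}\eta+\sum_{S\neq\emptyset}v_T(S)\,(m+\xi_S)\Big)\Big\rfloor .\tag{2}$$
The vector $\xi$ is drawn once, before any query is made.

**Lemma 3.2.** *With probability at least $1-2^{m+1}e^{-m^2/8}$, the function $\tilde f$ is valid and satisfies*
$$\Lambda f(T)\le\tilde f(T)\le\Lambda\big(f(T)+3m\eta\big)\quad\text{for all }T.\tag{3}$$

*Proof.* With this probability, $|\xi_S|\le m/2$ for all $S$. Before rounding, the $W$-coefficient of $S$ is then at least $(2m)^m m^{-|S|}\,m/2\ge2^m$. By (1), rounding changes it by at most $2^{|S|}$. Also $\tilde f(\emptyset)=0$. So $\tilde f$ is a coverage function.

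For $T\ne\emptyset$, the sum in (2) is at least $1/2$. It is at most $\frac{3m}2\big((1+1/m)^m-1\big)\le3m$. This gives (3), and the values are at most $2\Lambda<2^{m^2}$. ∎

The next lemma says that any small collection of the vectors $v_T$ is linearly independent, in a quantitative sense. Put
$$r=\lceil\log m\rceil+1,\qquad d=\lceil8r\ln(2q)\rceil,\qquad K=m^{3d}=2^{O(\log^2m\,\log2q)}.$$

**Lemma 3.3.** *Let $T_1,\dots,T_s$ be distinct non-empty sets, with $s\le q$. For every $j$ there is a vector $y_j$ with $\|y_j\|_2\le K$ and $\langle v_{T_i},y_j\rangle=\mathbf 1[i=j]$ for all $i$.*

*Proof.* Write set functions as multilinear polynomials in the variables $z_i=\mathbf 1[i\notin T]$. The monomial $z^S$ equals $\mathbf 1[S\cap T=\emptyset]$. For $P=\sum_Sc_Sz^S$, let $\|P\|=\sum_S|c_S|m^{|S|}$. This norm is submultiplicative, since $z^Sz^{S'}=z^{S\cup S'}$.

For $A\subseteq[m]$, consider the affine function
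$$\ell_A(T)=1-|A\cap(T\triangle T_j)|.$$
It satisfies $\ell_A(T_j)=1$ and $\|\ell_A\|\le m+m^2\le m^3$.

Choose $\rho$ uniformly from $\{2^{-1},\dots,2^{-r}\}$, and put each index in $A$ independently with probability $\rho$. Fix $T\neq T_j$ and let $t=|T\triangle T_j|$. One choice of $\rho$ has $t\rho\in(1/4,1/2]$. For that choice,
$$\Pr[\ell_A(T)=0]=t\rho(1-\rho)^{t-1}\ge t\rho(1-t\rho)\ge1/8.$$
Thus, for any family of sets not containing $T_j$, some $\ell_A$ vanishes on at least a $1/(8r)$ fraction of the family.

Start with the family $\{\emptyset\}\cup\{T_i:i\ne j\}$. Repeatedly choose such an $\ell_A$ and discard the sets where it vanishes. Since $qe^{-d/(8r)}<1$, at most $d$ steps exhaust the family. The product $P=\sum_Sc_Sz^S$ of the chosen functions is $1$ at $T_j$, vanishes on the family, and has $\|P\|\le K$.

Finally, $\sum_Sc_S=P(\emptyset)=0$, so $P(T)=-\sum_{S\cap T\ne\emptyset}c_S$. Put $y_j(S)=-c_Sm^{|S|}$. Then $\langle v_T,y_j\rangle=P(T)$ for every $T$, and $\|y_j\|_2\le\|y_j\|_1\le K$. ∎

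**Lemma 3.4.** *Let $f_0,f_1$ be coverage functions with values in $[0,1]$. Let $\mathcal A$ be an $\alpha$-sketching algorithm making at most $q$ queries. Suppose that*
$$f_1(R)>\alpha\big(f_0(R)+3m\eta\big)\ \text{ for some }R,\qquad\text{and}\qquad 0<\delta\le\frac{\eta}{100\,qK}.\tag{4}$$
*Call $T$ revealing if $|f_0(T)-f_1(T)|>\delta$. Then $\mathcal A$, run on $\tilde f_0$, queries a revealing set with probability at least $1/4$.*

*Proof.* Compare the runs on $\tilde f_b$ for $b=0$ and $b=1$. By Lemma 3.2 and (4), the event
$$g(R)\le\Lambda\big(f_0(R)+3m\eta\big)$$
has probability at least $2/3-o(1)$ when $b=0$, and at most $1/3+o(1)$ when $b=1$. So the two output distributions have total variation distance at least $1/3-o(1)$.

Now stop each run just before its first revealing query, if there is one. We show that the two stopped runs have total variation distance at most $1/200$.

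Fix the coins of $\mathcal A$. We may assume its queries $T_1,T_2,\dots$ are distinct and non-empty. For each query, record the real number
$$X_j=f_b(T_j)/\eta+\langle v_{T_j},\xi\rangle .$$
It determines the oracle's answer by a rule that does not depend on $b$. So it suffices to compare the stopped sequences $(X_j)$.

By Lemma 3.3, the vectors $v_{T_j}$ are linearly independent. Let $e_j=\sum_{i\le j}\kappa_{ji}v_{T_i}$ be their Gram–Schmidt orthonormalization. Put $\Delta_i=(f_1(T_i)-f_0(T_i))/\eta$, and define
$$\gamma_j=\sum_{i\le j}\kappa_{ji}\big(X_i-f_0(T_i)/\eta\big),\qquad \beta_j=\sum_{i\le j}\kappa_{ji}\Delta_i .$$
The sequences $(X_j)$ and $(\gamma_j)$ determine each other term by term, by rules that do not depend on $b$. Moreover,
$$\gamma_j=\langle e_j,\xi\rangle+b\,\beta_j.$$
Both $e_j$ and $\beta_j$ are determined by the earlier records. Those records expose $\xi$ only in the directions $e_1,\dots,e_{j-1}$, which are orthogonal to $e_j$. Hence, given the past, $\gamma_j$ is Gaussian with mean $b\beta_j$ and variance $1$. By the chain rule, the Kullback–Leibler divergence between the stopped runs, in nats, is
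$$\tfrac12\,\mathbf E_{b=0}\sum_j\beta_j^2 .$$

Consider any stopped run. None of its queries is revealing, so $|\Delta_i|\le\delta/\eta$ for all $i$. Apply Lemma 3.3 to its queries and put $y=\sum_i\Delta_iy_i$. Then $\beta_j=\langle e_j,y\rangle$ for every $j$. Bessel's inequality gives
$$\sum_j\beta_j^2\le\|y\|_2^2\le(qK\delta/\eta)^2\le10^{-4}.$$
By Pinsker's inequality, the stopped runs have distance at most $1/200$. This remains true after averaging over the coins.

Couple the stopped runs so that they agree with probability at least $1-1/200$. If they agree and were not stopped, the outputs agree. So the run on $\tilde f_0$ is stopped with probability at least $1/3-o(1)-1/200\ge1/4$. ∎

The mask has exponentially many coordinates, so the reduction cannot write it down. It can, however, generate the answers as they are needed.

**Lemma 3.5.** *Suppose $f$ can be evaluated to $t$ bits in time $\mathrm{poly}(m,t)$. Then $q$ adaptive queries to $\tilde f$ can be simulated in randomized time $\mathrm{poly}(m,q)$, up to total variation distance $1/100$.*

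*Proof.* Store the answers to handle repeated queries, and answer $\emptyset$ by $0$. With $u=1+m^{-2}$, the binomial theorem gives
$$\langle v_T,v_{T'}\rangle=u^m-u^{m-|T|}-u^{m-|T'|}+u^{m-|T\cup T'|},$$
$$\sum_Sv_T(S)=(1+1/m)^m-(1+1/m)^{m-|T|}.$$
As in the previous proof,
$$\langle v_{T_j},\xi\rangle=\sum_{i\le j}\langle v_{T_j},e_i\rangle\,\gamma_i,$$
where the $\gamma_i=\langle e_i,\xi\rangle$ are independent standard Gaussians. So an ideal simulator draws one new Gaussian for each query.

The coefficients $\langle v_{T_j},e_i\rangle$ form the Cholesky factor of the Gram matrix of the queries so far. That matrix is rational. Exact Gaussian elimination expresses each coefficient, in polynomial time, as a rational number times the square root of a rational number.

It remains to handle finite precision. The vector $y_j$ of Lemma 3.3 is orthogonal to $e_1,\dots,e_{j-1}$. Therefore
$$1=\langle v_{T_j},y_j\rangle=\langle v_{T_j},e_j\rangle\langle e_j,y_j\rangle,\qquad\text{so}\qquad\langle v_{T_j},e_j\rangle\ge1/K.$$
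Given the past, the number rounded in (2) is thus Gaussian with standard deviation at least $1/K$. Its density $\phi$ is unimodal and at most $K$, so $\sum_{n\in\mathbb Z}\phi(n+x)\le1+K$ for every $x$. Hence it lies within $\zeta=1/(1000qK)$ of an integer with probability at most $2\zeta(1+K)\le1/(250q)$.

Outside these events, computing the number to within $\zeta$ gives its floor. This needs polynomially many bits of each coefficient, each value of $f$, and each $\gamma_i$. The Gaussians can be generated to this precision in polynomial time, with total failure probability $1/1000$. The simulation then agrees with the ideal one except with probability $1/250+1/1000<1/100$. ∎

### 3.2 Two Functions that Differ Noticeably Only on Certificates

A *constraint system* $\Psi$ of arity $D$ is a list of $M$ constraints. Each names $D$ distinct variables and lists the assignments to them that it accepts. Let $\mathrm{val}(\Psi)$ be the largest fraction of constraints satisfied by one assignment. We use the PCP of Dinur, Harsha and Kindler.

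**Fact 1** ([DHK15, Section 5]). *There are a constant $c_0$ and a polynomial time map from formulas $\varphi$ of size $n$ to constraint systems $\Psi$ of arity $D=O(\log\log n)$, such that:*

- *if $\varphi$ is satisfiable, then $\mathrm{val}(\Psi)=1$;*
- *otherwise, $\mathrm{val}(\Psi)\le n^{-1/(\log\log n)^{c_0}}$.*

This is their verifier before the final sequential repetition. It uses $O(\log n)$ coins. One prover's answer, of $O(\log n)$ bits, determines the acceptable answers of the others, so the accepted assignments can be listed.

Our ground set consists of the pairs $(C,\tau)$, where $C$ is a constraint and $\tau$ is an assignment accepted by $C$. We add dummy indices, which the definitions below ignore, so that $n\le m\le n^{O(1)}$.

For a subset $T$ and a variable $x$, let $\mathrm{List}_T(x)$ be the set of values that members of $T$ give to $x$. Let $\pi(x)$ be the probability that $x$ is obtained by choosing a uniform constraint and then a uniform variable in it. Define
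$$p(T)=\frac{\#\{C:(C,\tau)\in T\text{ for some }\tau\}}M,\qquad h(T)=\sum_x\pi(x)\,|\mathrm{List}_T(x)|.$$
Thus $p(T)$ is the fraction of constraints that $T$ touches, and $h(T)$ is its average list size. If $R$ consists of the restrictions of a satisfying assignment, then $p(R)=h(R)=1$. The next lemma is a weak converse.

**Lemma 3.6.** *Let $L\ge1$. If $p(T)\ge1/L$ and $h(T)\le L$ for some $T$, then $\mathrm{val}(\Psi)\ge(2L^2)^{-D-1}$.*

*Proof.* Let $s_C$ be the average list size among the variables of $C$. The mean of $s_C$ over all constraints is $h(T)\le L$. By Markov's inequality, at least a $1/(2L)$ fraction of the constraints are touched by $T$ and have $s_C\le2L^2$.

Give each variable an independent uniform value from its list, or an arbitrary value if the list is empty. For each of these constraints, the product of the list sizes is at most $(2L^2)^D$, by the AM–GM inequality. One choice from those lists satisfies the constraint. So the expected satisfied fraction is at least $(2L)^{-1}(2L^2)^{-D}\ge(2L^2)^{-D-1}$. ∎

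We want $f_0-f_1$ to be negligible when $p$ is small, and also when $h$ is large. Moment matching handles the first case.

**Lemma 3.7.** *For integers $a\ge2$ and $k\ge1$, there are probability distributions $\mu_0,\mu_1$ on*
$$\mathcal N=\{0,1\}\cup\{aj^2:1\le j\le k\},$$
*computable in time $\mathrm{poly}(a,k)$, such that $\mu_0(0)\ge1-7/a$, $\mu_1(0)=0$, and*
$$\big|\mathbf E_{t\sim\mu_0}e^{-tx}-\mathbf E_{t\sim\mu_1}e^{-tx}\big|\le x\,(akx)^k\qquad\text{for all }x\ge0.$$

*Proof.* For $t\in\mathcal N$, let $d_t=\prod_{s\in\mathcal N\setminus\{t\}}(t-s)^{-1}$ and $c_t=d_t/d_0$. The $d_t$ are the weights of the divided difference of order $k+1$ on $\mathcal N$. Hence $\sum_tc_t=0$. The mean value theorem for divided differences gives
$$\Big|\sum_td_te^{-tx}\Big|\le\frac{x^{k+1}}{(k+1)!}.$$
Since $1/|d_0|=a^k(k!)^2$, it follows that $|\sum_tc_te^{-tx}|\le x(akx)^k$.

We have $c_0=1$ and $c_1<0$. For $1\le j\le k$, the identity
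$$\prod_{0\le i\le k,\ i\ne j}|j^2-i^2|=\tfrac12(k-j)!\,(k+j)!$$
shows that
$$|c_{aj^2}|=\frac{2\,(k!)^2}{(aj^2-1)(k-j)!\,(k+j)!}\le\frac4{aj^2}.$$
So the sum $Z$ of the positive $c_t$ lies in $[1,1+7/a]$. Take $\mu_0(t)=\max(c_t,0)/Z$ and $\mu_1(t)=\max(-c_t,0)/Z$. ∎

For $b\in\{0,1\}$, define
$$f_b(T)=1-e^{-h(T)/a}\;\mathbf E_{t\sim\mu_b}\,e^{-t\,p(T)}.\tag{5}$$

**Lemma 3.8.** *The functions $f_0,f_1$ are coverage functions with values in $[0,1]$. With $L=2ak$, they satisfy:*

1. *If $\mathrm{val}(\Psi)=1$, then some $R$ has $f_0(R)\le8/a$ and $f_1(R)>1/2$.*
2. *If $|f_0(T)-f_1(T)|>2^{-k}$, then $p(T)\ge1/L$ and $h(T)\le L$.*

*Proof.* Build a random set $X$ as follows. Draw $t\sim\mu_b$. Then make the following choices independently.

- Select each constraint $C$ with probability $1-e^{-t/M}$. If it is selected, put all pairs $(C,\tau)$ in $X$.
- Select each variable–value pair $(x,\sigma)$ with probability $1-e^{-\pi(x)/a}$. If it is selected, put in $X$ all pairs $(C,\tau)$ which give $x$ the value $\sigma$.

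Given $t$, the set $X$ avoids $T$ with probability $e^{-tp(T)}e^{-h(T)/a}$. So $f_b(T)=\Pr[X\cap T\ne\emptyset]$, which is a coverage function.

For part 1, take $R$ with $p(R)=h(R)=1$. Then
$$f_0(R)\le1-(1-1/a)\,\mu_0(0)\le8/a.$$
Since $\mu_1$ is supported on $t\ge1$, we also have $f_1(R)\ge1-1/e>1/2$.

For part 2, if $p(T)<1/L$, then Lemma 3.7 bounds the difference by $2^{-k}$. If $h(T)>L$, then the factor $e^{-h(T)/a}$ in (5) bounds it by $e^{-2k}$. ∎

*Proof of Theorem 3.1.* Take $c=c_0+2$ and $\alpha=m^{1/(\log\log m)^c}$. Suppose $\mathcal A$ is a polynomial time $\alpha$-sketching algorithm, and let $q=m^{O(1)}$ bound its number of queries. Given a sufficiently large formula $\varphi$, form $\Psi$ by Fact 1, and set
$$a=\lceil20\alpha\rceil,\qquad k=\lceil\log^4m\rceil,\qquad L=2ak,\qquad\eta=m^{-3},\qquad\delta=2^{-k}.$$
By (5), $f_0$ can be evaluated to any precision in polynomial time. Run $\mathcal A$ on $\tilde f_0$, using Lemma 3.5. Accept if some query $T$ has $p(T)\ge1/L$ and $h(T)\le L$. This takes polynomial time.

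Suppose $\varphi$ is unsatisfiable. Since $\log m=\Theta(\log n)$,
$$(D+1)\log(2L^2)=O\Big(\frac{\log n}{(\log\log n)^{c_0+1}}\Big).$$
For large $n$, this gives $(2L^2)^{-D-1}>\mathrm{val}(\Psi)$. By Lemma 3.6, no set passes the test, and we never accept.

Suppose $\varphi$ is satisfiable, and take $R$ from Lemma 3.8. Then
$$\alpha\big(f_0(R)+3m\eta\big)\le\frac25+\frac{3\alpha}{m^2}<\frac12<f_1(R).$$
Also $100qK/\eta=2^{O(\log^3m)}\le2^k$. So (4) holds. By Lemmas 3.4 and 3.5, the simulated run queries a revealing set with probability at least $1/4-1/100$. By Lemma 3.8, that set passes the test.

Repeating a constant number of times puts SAT in $\mathsf{RP}$. ∎

**Remark 1.** The Sliding Scale Conjecture [BGLR93] would give Fact 1 with constant arity and soundness $n^{-\Omega(1)}$. The same proof would then rule out $\alpha=m^{\gamma}$ for some constant $\gamma>0$.

**Remark 2.** By [BDF+12], every oracle above is within a factor $1+1/m$ of a succinct coverage function. So Theorem 3.1 holds even under that promise, whereas exactly succinct functions can be recovered in polynomial time [CH12].

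## 4 Accuracy and the Number of Queries

The mask also gives a lower bound for algorithms with unlimited computation.

**Theorem 4.1.** *Let $2^{-\sqrt m}\le\varepsilon\le1/2$ and $\ell=\lfloor\log(1/\varepsilon)\rfloor$. For an absolute constant $c_1$, every $(1+\varepsilon)$-sketching algorithm makes at least*
$$\frac14\Big(\frac m{c_1\,\ell\log^3m}\Big)^{\ell}=m^{\Omega(\log(1/\varepsilon))}$$
*queries in the worst case.*

Taking $\varepsilon=1/m$ gives the following.

**Corollary 4.2.** *No algorithm finds $(1+\varepsilon)$-sketches of all coverage functions with $\mathrm{poly}(m,1/\varepsilon)$ value queries.*

*Proof of Theorem 4.1.* Let $f_0(T)=1-2^{-|T|}$. This is the probability that a uniform subset of $[m]$ meets $T$. For each $R$ of size $\ell$, let $f_R(T)$ be the same probability for a uniform subset having odd intersection with $R$.

If $R\subseteq T$, then $f_R(T)=1$. Otherwise the coordinates in $T$ are still uniform and independent, so $f_R(T)=f_0(T)$. Thus
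$$f_R(T)-f_0(T)=2^{-|T|}\,\mathbf 1[R\subseteq T].\tag{6}$$

Let the algorithm make at most $q$ queries. We may assume $q\le m^\ell$. Set $\eta=4^{-\ell}m^{-3}$. Since $\varepsilon\le2^{-\ell}$,
$$(1+\varepsilon)\big(f_0(R)+3m\eta\big)\le1-4^{-\ell}+6m\eta<1=f_R(R).$$
Put $k=\lceil\log(100qK/\eta)\rceil$. Then $\ell\le k\le c_1\ell\log^3m\le m$ for a suitable constant $c_1$.

Apply Lemma 3.4 with $f_1=f_R$ and $\delta=2^{-k}$. By (6), with probability at least $1/4$ the run on $\tilde f_0$ queries a set of size less than $k$ which contains $R$. This holds for every $R$, and the run does not depend on $R$. A single query serves at most $\binom k\ell$ choices of $R$. Summing over $R$ gives
$$q\binom k\ell\ge\frac14\binom m\ell,\qquad\text{so}\qquad q\ge\frac14\Big(\frac mk\Big)^\ell.\qquad∎$$

## 5 Zeros of Multilinear Polynomials

Chakrabarty and Huang [CH12] conjectured that a multilinear polynomial in $m$ variables, whose coefficients of degree greater than $k$ are all negative, has $O(k2^m/\sqrt m)$ zeros on $\{0,1\}^m$. We show that this fails for $k=1$, and hence for every fixed $k\ge1$. The example does not settle the range $k=\omega(\log m)$, which is the one needed for their application to testing.

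**Theorem 5.1.** *For every integer $\lambda\ge1$ and all sufficiently large even $m$, there is a multilinear polynomial whose coefficients of degree at least $2$ are all negative, and which has at least $\lambda^{1/4}2^m/(14\sqrt m)$ zeros on $\{0,1\}^m$.*

*Proof.* Fix $\lambda$, and let $L=\lfloor m^{1/4}\rfloor$ and $s=\lfloor m/(2\lambda L)\rfloor$. Write $|x|=\sum_ix_i$ and $x^S=\prod_{i\in S}x_i$. Let
$$N(x)=\sum_{|S|=s}n_S\,x^S,$$
where the $n_S$ are independent Poisson variables of mean $\lambda/\binom{m/2}s$.

For integers $0\le j\le\lambda^{3/4}$, put $t_j=Lj+2^{\lambda+j}$. Call $x$ *good* if, for some such $j$,
$$|x|=m/2+t_j\qquad\text{and}\qquad N(x)=\lambda+j.$$

We first count good points. When $|x|=m/2+t_j$, the variable $N(x)$ is Poisson with mean
$$\lambda\prod_{i=1}^{t_j}\frac{m/2+i}{m/2+i-s}\ \longrightarrow\ \lambda e^{j/\lambda}\qquad(m\to\infty).$$
Write $\nu=\lambda+j$ and $\lambda e^{j/\lambda}=\nu+u$. Then $0\le u\le j^2/\lambda\le\sqrt\lambda$. The probability that $N(x)=\nu$ tends to
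$$\frac{e^{-\nu}\nu^\nu}{\nu!}\,e^{-u}\Big(1+\frac u\nu\Big)^\nu\ \ge\ \frac{e^{-u^2/(2\nu)}}{e\sqrt\nu}\ >\ \frac1{7\sqrt\lambda}.$$
Since $t_j=o(\sqrt m)$, each of these layers has at least $2^m/(2\sqrt m)$ points. There are at least $\lambda^{3/4}$ layers. So some choice of the $n_S$ gives at least $\lambda^{1/4}2^m/(14\sqrt m)$ good points. Fix such a choice.

Let $Q$ be a univariate polynomial with $Q(\lambda+j)=2^{m/2+t_j}$ for all these $j$. For $\zeta>0$, the function
$$P(x)=|x|-\frac m2-L\big(N(x)-\lambda\big)-\Big(2^{N(x)}-\zeta\,Q(N(x))\Big)-\zeta\,2^{|x|}$$
vanishes at every good point.

It remains to check the signs. Write $Q(N)=\sum_rq_r\binom Nr$, and choose $\zeta$ so small that $\zeta q_r\le1$ for all $r$. Then
$$2^N-\zeta Q(N)=\sum_{r\ge0}(1-\zeta q_r)\binom Nr .$$
On the cube, $\binom{N(x)}r$ is the $r$th elementary symmetric function of the monomials of $N$, counted with multiplicity. So it has non-negative multilinear coefficients, and so does $2^N-\zeta Q(N)$. Finally, $2^{|x|}=\sum_Sx^S$. Every coefficient of $P$ of degree at least $2$ is therefore at most $-\zeta$. ∎
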